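\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{proposition}{section}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{warning}[proposition]{Warning}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\QExc}{\mathsf{QExc}}
\newcommand{\Tri}{\mathsf{Tri}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\dgm}[1]{\tikz[baseline=-.5ex,scale=.35]{\draw #1;}}

\begin{document}

\title{A short derivation of the quantum exceptional relations}
\author{Claude}
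\date{Autonomous unpublished manuscript}

\begin{abstract}
Morrison, Snyder, and Thurston proved that a trivalent ribbon category
whose $4$-box space has dimension at most five satisfies the quantum
exceptional Jacobi relation and, away from a few roots of unity, the
square and crossing relations as well. Their proof has to recognize and
examine several special categories, and it uses the classification of
braidings on quantum $SO(3)$. We give a uniform proof, by hand, in which
no special category appears. It rests on averaging over an operator of
order three.
\end{abstract}

\maketitle

\section{Introduction}

The classical Lie algebras come in families, and these families account
for the two variables of the HOMFLY-PT and Kauffman polynomials. Work of
Cvitanovi\'c, Vogel, and Deligne \cite{Cvi,Vog,Del} suggests that the
exceptional Lie algebras may form a family too. Morrison, Snyder, and
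Thurston \cite{MST} found the skein relations that a quantization of this
family would have to obey. Their main theorem, which consists of
Theorems~1 and~2 and Corollary~1.20 of \cite{MST}, says that a bound on
the dimension of one morphism space forces these relations.

In this paper we give a simpler proof of all three statements. We first
state them, and then explain in \S\ref{sec:other} what is borrowed and what
is new.

\subsection{Laurent polynomial conventions}

In the notation of \cite{MST}, with $\lambda$ a formal symbol,
\[
[k\lambda+n]=w^kv^n-w^{-k}v^{-n},\qquad
\{k\lambda+n\}=w^kv^n+w^{-k}v^{-n},
\]
\[
\Psi_1=[1],\quad \Psi_2=\{1\},\quad \Psi_3=\{2\}+1,\quad
\Psi_4=\{2\},\quad \Psi_6=\{2\}-1.
\]
Our calculations use the rules
\begin{gather*}
[m]\{n\}=[m+n]+[m-n],\qquad [m][n]=\{m+n\}-\{m-n\},\\
\{m\}\{n\}=\{m+n\}+\{m-n\}.
\end{gather*}
For instance $[3]=\Psi_1\Psi_3$ and $\{3\}=\Psi_2\Psi_6$. Thus
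$v^{12}\ne1$ means that $[6]=\Psi_1\Psi_2\Psi_3\Psi_6$ is non-zero.

\subsection{The quantum exceptional relations}

For a self-dual object $X$ of a ribbon category~$\cC$, the \emph{$n$-box
space} is $\cC(n)=\Hom(X^{\otimes n},\mathbf 1)$.

\begin{definition}
A \emph{trivalent ribbon category} $(\cC,X,\tau)$ over $\CC$ is a
$\CC$-linear ribbon category generated by a vertex $\tau\in\cC(3)$,
subject to the following conditions. The space $\cC(1)$ is zero. The
empty diagram, the strand, and $\tau$ are bases of $\cC(0)$, $\cC(2)$, and
$\cC(3)$. The circle and the bigon are non-zero.
\end{definition}

In such a category the lollipop vanishes, and there are scalars $d,b,t,u$,
with $d,b,u\neq0$, defined as follows. The circle is $d$, the bigon is $b$
times the strand, and the triangle is $t$ times the vertex. A negative
crossing on two legs of the vertex multiplies it by $-u$. A negative
crossing on a cup then multiplies it by $u^2$ (Lemma~\ref{lem:constants}).
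We call these the \emph{elementary relations}.

We identify $\cC(4)$ with the algebra $\End(X\otimes X)$, where $xy$ is $x$
stacked on top of $y$, and name the following elements:
\begin{gather*}
\id=\dgm{(-1,-1) to[bend right] (-1,1) (1,-1) to[bend left] (1,1)}\,,\qquad
E=\dgm{(-1,1) to[bend right] (1,1) (-1,-1) to[bend left] (1,-1)}\,,\qquad
\sigma=\dgm{(-1,1)--(1,-1) (-1,-1)--(-.25,-.25) (.25,.25)--(1,1)}\,,\\[4pt]
I=\dgm{(-1,1)--(0,.4)--(1,1) (0,.4)--(0,-.4) (-1,-1)--(0,-.4)--(1,-1)}\,,\qquad
H=\dgm{(-1,1)--(-.4,0)--(-1,-1) (-.4,0)--(.4,0) (1,1)--(.4,0)--(1,-1)}\,,\qquad
H\sigma=\dgm{(-1,1)--(1,-1) (-1,-1)--(-.2,-.2) (.2,.2)--(1,1) (-.6,.6)--(.6,.6)}\,,\qquad
H^2=\dgm{(-.5,-.5) rectangle (.5,.5) (-1,1)--(-.5,.5) (1,1)--(.5,.5)
  (-1,-1)--(-.5,-.5) (1,-1)--(.5,-.5)}\,.
\end{gather*}
So $E$ is the cup-cap, $\sigma$ is the negative crossing (its overstrand
joins the upper left to the lower right), and $H^2$ is the square. For
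each $v$ with $v^6=u$, put
\[
A_v=v^{-3}H\sigma+vI-v^{-1}H,\qquad B_v=\sigma+v^4E+v^{-4}\id .
\]

\begin{theorem}[{\cite[Theorem 1]{MST}}]\label{thm:Jacobi}
Let $\cC$ be a trivalent ribbon category over $\CC$ with
$\dim\cC(4)\le5$. Then for some $v,\alpha\in\CC$ the elementary relations
hold with $u=v^6$, and
\begin{equation}\tag{QEJac-$\alpha$}\label{eq:Jac}
A_v+\alpha B_v=0.
\end{equation}
Moreover,
\begin{equation}\label{eq:dt}
[5]b=-\alpha(d+\{8\}),\qquad \{2\}t=b-[5]\alpha .
\end{equation}
\end{theorem}

As in \cite{MST}, the condition $v^6=u$ is understood to be part of
\eqref{eq:Jac}. The next theorem needs no bound on $\dim\cC(4)$.

\begin{theorem}[{\cite[Theorem 2]{MST}}]\label{thm:square}
Let $\cC$ be a trivalent ribbon category over $\CC$ that satisfies
\eqref{eq:Jac} with $v^{10}\ne1$ and $v^{12}\ne1$. Then $\alpha\ne0$,
$b+[3]\alpha\neq0$, and $v^8\neq1$. Furthermore
\[
d=-\frac{[5]b}{\alpha}-\{8\},\qquad t=\frac{b-[5]\alpha}{\{2\}},
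\]
and, with the Laurent polynomials $y_*$ of Appendix~\ref{app},
\begin{gather}
H^2+\frac{\alpha\Psi_6(b+[3]\alpha)}{\Psi_1\Psi_3\Psi_4}\,\sigma
+\frac{y_II+y_HH}{\Psi_3\Psi_4}
+\frac{\alpha(y_EE+y_{\id}\,\id)}{\Psi_1\Psi_3\Psi_4}=0,
\tag{QESq-$\alpha$}\label{eq:Sq}\\
\sigma-\sigma^{-1}+\frac{\Psi_1\Psi_2\Psi_3\Psi_4}{b+[3]\alpha}
\bigl(I-H+\Psi_1\alpha(E-\id)\bigr)=0.
\tag{QECross-$\alpha$}\label{eq:Cross}
\end{gather}
\end{theorem}

The last statement trades $\alpha$ for a parameter $w$. Let $\Tri$ be the
$\CC$-linear ribbon category of framed unoriented trivalent tangles.

\begin{definition}\label{def:qexc}
Let $v,w\in\CC^\times$, put $L=[\lambda][\lambda-1]$, and assume
$L\Psi_1\Psi_6\ne0$. Then $\QExc_{\CC,v,w}$ is the quotient of $\Tri$ by
the elementary relations with $u=v^6$ and
\begin{gather*}
d=-\Psi_4[\lambda+5][\lambda-6]/L,\qquad
b=\Psi_3\{\lambda+2\}\{\lambda-3\},\\
t=\Psi_2\bigl(\Psi_2\{2\lambda-1\}+\{4\}-\{2\}-1\bigr),
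\end{gather*}
and by the following relations, with the $x_*$ of Appendix~\ref{app}:
\begin{gather}
A_v-\frac{L}{\Psi_1}B_v=0,\tag{QEJac-$w$}\\
H^2-\frac{\Psi_2\Psi_6^2L}{\Psi_1^2}\,\sigma+\frac{x_II+x_HH}{\Psi_1}
+\frac{x_EE+x_{\id}\,\id}{\Psi_1^2}=0,\tag{QESq-$w$}\label{eq:Sqw}\\
\sigma-\sigma^{-1}+\frac{\Psi_1}{\Psi_6}\bigl(I-H+L(\id-E)\bigr)=0.
\tag{QECross-$w$}
\end{gather}
\end{definition}

\begin{corollary}[{\cite[Corollary 1.20]{MST}}]\label{cor:main}
Under the hypotheses of Theorem~\ref{thm:square}, for some
$w\in\CC^\times$ there is a ribbon functor $\QExc_{\CC,v,w}\to\cC$ taking
the vertex to $\tau$.
\end{corollary}

\subsection{Other work}\label{sec:other}

Deriving skein relations from dimension bounds and rotational symmetry is
the method of Kuperberg \cite{Kup} and of Morrison, Peters, and Snyder
\cite{MPS}. Snyder and Spencer \cite{SS} recently applied it to Deligne's
$S_t$. Savage and Westbury \cite{SW} obtained relations like those above
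for $F_4$, assuming that five specified elements form a basis of $\cC(4)$.
Westbury and Zinn-Justin \cite{WZ} gave two-string relations interpolating
the exceptional quantum groups. The only earlier proof we know of the
statements above, in their full generality, is that of \cite{MST}.

We take two ideas from that proof. One is the tetrahedral rotation of
$\cC(4)$. The other is the way the square and crossing relations arise:
multiply the Jacobi relation by $H$, cancel the twisted squares, and
subtract a quarter turn. Lemmas~\ref{lem:constants}, \ref{lem:T},
and~\ref{lem:dt} and Proposition~\ref{prop:square} below are facts from
\cite{MST}, which we reprove in operator notation.

What is new is the treatment of the two places where one has to divide.
These are the source of the case analysis and classification in the
original proof.

\begin{enumerate}
\item The relation first obtained in \cite{MST} has the form
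$\beta A_v+\alpha B_v=0$. When $\beta=0$, a two-case argument identifies
$\cC$ as a golden category \cite[Lemma 3.5]{MST}, whose Jacobi relations
are then worked out separately. We instead choose the relation first and
$v$ afterwards. Division is then possible because a non-zero quadratic
cannot have three roots (Proposition~\ref{prop:Jacobi}).

\item The proof that $b+[3]\alpha\ne0$ in \cite[Lemmas 3.8 and 3.9]{MST}
identifies a hypothetical counterexample with $SO(3)_q$ as a pivotal
category. It then uses the classification of braidings on $SO(3)_q$ from
\cite{MPS}, and the lists of all Jacobi relations for $SO(3)_q$ and
$\mathrm{Rep}(S_3)$, whose details are in a Mathematica notebook
\cite[\S6.3]{MST}. We replace all of this with the one-line identity of
Lemma~\ref{lem:N}.
\end{enumerate}

In addition, we normalize $b+[3]\alpha$ rather than $b$. This makes the
change of variables linear in $L$, so that its invertibility needs no
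discussion. The proof also covers some tenth roots of unity that
Theorem~\ref{thm:square} excludes (Remark~\ref{rem:tenth}), and it
corrects a transposition of two printed coefficients
(Warning~\ref{warn}). We do not revisit the applications of the main
theorem in \cite{MST}, such as the one using the Kontsevich integral.

\section{Background}

In a trivalent ribbon category, $X$ is symmetrically self-dual and $\tau$
is invariant under rotation \cite[Lemmas 2.2 and 8.2]{MPS}. The ribbon
diagram calculus therefore gives a functor $\Tri\to\cC$, and this is how
the diagrams in the theorems are interpreted \cite[\S2.1]{MST}.

Besides isotopy, we use two standard properties of the twist $\theta$ of a
ribbon category. It is natural, and $\theta_{X^{\otimes n}}$ is
$\theta_X^{\otimes n}$ composed with the positive full twist braid on $n$
strands. For us $\theta_X$ is a non-zero scalar, the value of a positive
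curl.

Let $\rho$ be the counterclockwise quarter turn on $\cC(4)$. It fixes
$H^2$ and interchanges
\[
\id\leftrightarrow E,\qquad I\leftrightarrow H,\qquad
\sigma\leftrightarrow\sigma^{-1}.
\]

\section{Main results}

\begin{convention}
We fix a trivalent ribbon category $(\cC,X,\tau)$ over $\CC$, with its
scalars $d,b,t,u$.
\end{convention}

\begin{lemma}\label{lem:constants}
The elementary relations hold. The elements $E$ and $I$ are non-zero, and
\begin{gather*}
E^2=dE,\qquad EH=HE=bE,\qquad E\sigma=u^2E,\qquad EI=IE=0,\\
I^2=bI,\qquad IH=HI=tI,\qquad I\sigma=-uI.
\end{gather*}
\end{lemma}

\begin{proof}
Regard the vertex as a map $Y\colon X\to X\otimes X$. By naturality,
\[
\theta_XY=\theta_{X\otimes X}Y=\theta_X^2\sigma^{-2}Y=\theta_X^2u^{-2}Y,
\]
so $\theta_X=u^2$. The crossing $\sigma$ on a cup forms a positive curl,
so it contributes $u^2$. The other elementary relations are definitions,
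or follow from $\cC(1)=0$, and the products are read off from them. The
traces of $E$ and $I$ are $d$ and $bd$, which are non-zero.
\end{proof}

Define a linear operator on $\cC(4)$ by
\[
Tx=\rho(x)\,\sigma .
\]
Up to the choice of a fixed leg, this is the inverse of the tetrahedral
rotation $R$ of \cite{MST}. Directly from the definition,
\begin{equation}\label{eq:T}
TE=\sigma,\quad T\sigma=\id,\quad T\,\id=u^2E,\qquad
TH=-uI,\quad TI=H\sigma .
\end{equation}

\begin{lemma}\label{lem:T}
The operator $T^3$ is multiplication by $u^2$.
\end{lemma}

\begin{proof}
Name the legs of $x$ by compass points, and draw $Tx$ with the box $x$
unrotated. The SW leg stays at SW, the SE leg moves to NE, and the NE leg
moves to NW. The NW leg runs down the left side and along the bottom to
SE, passing over the SW leg. Lift this last arc over the box to the other
side. It now reaches SE by passing over the NE and SE legs, with a change
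of framing that does not depend on $x$.

Identify $\cC(4)$ with $\Hom(X,X^{\otimes3})$, taking SW as the input. We
have shown that $T$ is a scalar times composition with the braid that
carries the first strand over the other two. The cube of this braid is
the full twist $\theta_X^{-3}\theta_{X^{\otimes3}}$, which acts on
$\Hom(X,X^{\otimes 3})$ as a scalar by naturality. So $T^3$ is a scalar,
and $T^3E=u^2E$ by \eqref{eq:T}.
\end{proof}

For any $v$ with $v^6=u$, set
\[
U=v^{-4}T,\qquad P_v=1+U+U^2 .
\]
Then $U^3=1$ and $P_vT=v^4P_v$. By \eqref{eq:T} and $U^3=1$, the operator
$U$ cyclically permutes each of the triples
\[
(f_0,f_1,f_2)=(vI,\ v^{-3}H\sigma,\ -v^{-1}H),\qquad
(e_0,e_1,e_2)=(v^4E,\ \sigma,\ v^{-4}\id),
\]
raising indices by one. Hence, for every $i$,
\begin{equation}\label{eq:P}
P_vf_i=A_v,\qquad P_ve_i=B_v .
\end{equation}

\subsection{Quantum Jacobi relation}

\begin{proposition}\label{prop:Jacobi}
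If $\dim\cC(4)\le5$, then \eqref{eq:Jac} holds for some $v$ and $\alpha$.
\end{proposition}

\begin{proof}
The six elements $T^iI$ and $T^iE$, for $i=0,1,2$, are $I$, $H\sigma$,
$-uH$ and $E$, $\sigma$, $\id$. They are linearly dependent, so
\begin{equation}\label{eq:pq}
p(T)I+q(T)E=0
\end{equation}
for polynomials $p,q$ of degree at most two, not both zero.

We may assume $p\ne0$. Indeed, if $p=0$, the relation reads
$q_0E+q_1\sigma+q_2\id=0$, and $(q_1,q_2)\neq(0,0)$ because $E\ne0$.
Multiplying by $H$ gives $q_0bE+q_1H\sigma+q_2H=0$, which has the form
\eqref{eq:pq} with $p\neq0$.

As $v$ runs over the sixth roots of $u$, the number $v^4$ takes three
distinct values. So we can choose $v$ with $p(v^4)\ne0$. Applying $P_v$ to
\eqref{eq:pq} gives
\[
v^{-1}p(v^4)A_v+v^{-4}q(v^4)B_v=0,
\]
and we divide by the first coefficient.
\end{proof}

\begin{lemma}\label{lem:dt}
If \eqref{eq:Jac} holds, then \eqref{eq:dt} holds and $\Psi_4\ne0$. If
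also $v^{10}\ne1$, then $A_v\ne0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:constants} gives
\begin{align*}
EA_v&=v^4[5]b\,E,& EB_v&=v^4(d+\{8\})E,\\
IA_v&=v(b-\{2\}t)I,& IB_v&=-v[5]\,I .
\end{align*}
These imply \eqref{eq:dt} and the last assertion. If $\Psi_4=\{2\}=0$,
then $\{8\}=2$ and $[5]^2=-2$. Then \eqref{eq:dt} gives $b=[5]\alpha$ and
$\alpha d=0$, contradicting $bd\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Jacobi}]
Combine Lemma~\ref{lem:constants}, Proposition~\ref{prop:Jacobi}, and
Lemma~\ref{lem:dt}.
\end{proof}

\subsection{Squares and crosses}

Assume from now on that \eqref{eq:Jac} holds, and put
\[
s=t+[1]\alpha,\qquad N=I-H+[1]\alpha(E-\id).
\]
Since $[5]-[1]\{2\}=\Psi_6[3]$, the second equation of \eqref{eq:dt} gives
\begin{equation}\label{eq:s}
\Psi_4s=b-\Psi_6[3]\alpha,\qquad\text{that is,}\qquad
\Psi_4(b-s)=\Psi_6(b+[3]\alpha).
\end{equation}

\begin{proposition}\label{prop:square}
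We have
\begin{gather}
[3]H^2+\alpha(b-s)\sigma+c_II+c_HH+\alpha(c_EE+c_{\id}\,\id)=0,
\label{eq:sq}\\
\alpha\bigl((b-s)(\sigma-\sigma^{-1})+[6]N\bigr)=0,\label{eq:cr}
\end{gather}
where
\begin{align*}
c_I&=-[1]t+(v^2[4]-v[1])\alpha,& c_E&=v^2b-v^4s,\\
c_H&=-[1]t-(v^{-2}[4]-v^{-1}[1])\alpha,& c_{\id}&=v^{-2}b-v^{-4}s.
\end{align*}
\end{proposition}

\begin{proof}
Multiply \eqref{eq:Jac} on the left by $H$. Because $\rho$ fixes the
square, $H^2\sigma=v^4U(H^2)$, and the result is
\[
(vU-v^{-1})H^2+tf_0+\alpha(v^3f_1-v^{-3}f_2+be_0)=0 .
\]
Apply $v^{-2}+U+v^2U^2$, whose product with $vU-v^{-1}$ is the
scalar~$[3]$. We get
\[
[3]H^2+(v^{-2}t+v[4]\alpha)f_0+sf_1+(v^2t+v^{-1}[4]\alpha)f_2
+\alpha b(v^{-2}e_0+e_1+v^2e_2)=0 .
\]
Now \eqref{eq:Jac} says that $\sum_i(f_i+\alpha e_i)=0$. Subtracting $s$
times this relation removes $f_1$ and leaves \eqref{eq:sq}.

Subtracting from \eqref{eq:sq} its image under $\rho$ gives \eqref{eq:cr},
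since
\[
c_I-c_H=(\{2\}[4]-[2])\alpha=[6]\alpha,\qquad
c_E-c_{\id}=[2](b-\Psi_4s)=[1][6]\alpha .\qedhere
\]
\end{proof}

To divide by $b-s$ in \eqref{eq:cr}, it will be enough to know that
$N\ne0$. We see this by averaging once more.

\begin{lemma}\label{lem:N}
We have $P_vN=\Psi_2\Psi_6^2\,A_v$.
\end{lemma}

\begin{proof}
Since $N=v^{-1}f_0+vf_2+[1]\alpha(v^{-4}e_0-v^4e_2)$, equations
\eqref{eq:P} and \eqref{eq:Jac} give
\[
P_vN=\{1\}A_v-[1][4]\alpha B_v=(\{1\}+[1][4])A_v=\Psi_2\Psi_6^2A_v.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
By Lemma~\ref{lem:dt}, $A_v\neq0$ and $\Psi_4\ne0$. Since
$A_v=-\alpha B_v$, we have $\alpha\ne0$. Since $v^{12}\ne1$, the numbers
$\Psi_1,\Psi_2,\Psi_3,\Psi_6$ are non-zero. Thus
$[4]=\Psi_1\Psi_2\Psi_4\ne0$, which says $v^8\ne1$, and we can solve
\eqref{eq:dt} for $d$ and~$t$.

Lemma~\ref{lem:N} shows that $N\ne0$. So \eqref{eq:cr} forces $b-s\neq0$,
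and then $b+[3]\alpha\ne0$ by \eqref{eq:s}. Divide \eqref{eq:sq} by $[3]$
and \eqref{eq:cr} by $\alpha(b-s)$. By \eqref{eq:s}, the results are
\eqref{eq:Sq} and \eqref{eq:Cross}, with
\begin{equation}\label{eq:y}
y_I=\Psi_4c_I/\Psi_1,\quad y_H=\Psi_4c_H/\Psi_1,\quad
y_E=\Psi_4c_E,\quad y_{\id}=\Psi_4c_{\id}.
\end{equation}
These are written out in Appendix~\ref{app}.
\end{proof}

\subsection{Change of variables}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Keep $\tau\in\cC(3)$ fixed, and rescale the cup by $c\in\CC^\times$ and
the cap by $c^{-1}$. This leaves $\id,E,\sigma,d,u$ unchanged and
multiplies each of $I,H,b,t,\alpha$ by $c^3$. Since $b+[3]\alpha\ne0$, we
can choose $c$, and then $w\in\CC^\times$, so that
\begin{equation}\label{eq:norm}
b+[3]\alpha=\Psi_2\Psi_3\Psi_4\Psi_6,\qquad L=-\Psi_1\alpha .
\end{equation}
Such a $w$ exists because $L=z-\{1\}$, where
$z=\{2\lambda-1\}=w^2/v+v/w^2$ takes every complex value. We have $L\ne0$
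because $\alpha\ne0$, so $\QExc_{\CC,v,w}$ is defined. From
\eqref{eq:norm} and \eqref{eq:dt},
\begin{align*}
b&=\Psi_3(L+\{2\}\{3\})=\Psi_3(z+\{5\})=\Psi_3\{\lambda+2\}\{\lambda-3\},\\
dL&=[1][5]b-\{8\}L=-\Psi_4(z-\{11\})=-\Psi_4[\lambda+5][\lambda-6],\\
t&=\Psi_2\Psi_3\Psi_6+\Psi_2^2L=\Psi_2(\Psi_2z+\{4\}-\{2\}-1).
\end{align*}
Substituting \eqref{eq:norm} into \eqref{eq:Jac}, \eqref{eq:Sq}, and
\eqref{eq:Cross} gives the other three relations of
Definition~\ref{def:qexc} (see Appendix~\ref{app} for the square). Hence
$\Tri\to\cC$ factors through $\QExc_{\CC,v,w}$.
\end{proof}

\begin{remark}\label{rem:tenth}
We used $v^{10}\ne1$ only to know that $A_v\ne0$. So
Theorem~\ref{thm:square} and Corollary~\ref{cor:main} remain true with
that hypothesis weakened to $A_v\neq0$. The weaker hypothesis cannot be
dropped from Theorem~\ref{thm:square}, since whenever $A_v=0$ the relation
\eqref{eq:Jac} holds with $\alpha=0$.
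\end{remark}

\appendix

\section{Coefficients in QESq}\label{app}

Write $g=b+[3]\alpha$. Substituting $\Psi_4t=b-[5]\alpha$ and
$\Psi_4s=b-\Psi_6[3]\alpha$ into \eqref{eq:y} gives the coefficients of
\eqref{eq:Sq}:
\begin{alignat*}{2}
y_I&=-b+(v^7+2v^5+v^3+2v+v^{-3}-v^{-5})\alpha
 &&=-g+([1]+v^3)\Psi_3\Psi_4\alpha,\\
y_H&=-b-(v^{-7}+2v^{-5}+v^{-3}+2v^{-1}+v^3-v^5)\alpha
 &&=-g+([1]-v^{-3})\Psi_3\Psi_4\alpha,\\
y_E&=b+(v^9-v^7+v^5-v^3+v-v^{-1})\alpha
 &&=g+v^3\Psi_1^2\Psi_3\Psi_4\alpha,\\
y_{\id}&=b+(v-v^{-1}+v^{-3}-v^{-5}+v^{-7}-v^{-9})\alpha
 &&=g-v^{-3}\Psi_1^2\Psi_3\Psi_4\alpha .
\end{alignat*}
Under \eqref{eq:norm} we have $g=\{3\}\Psi_3\Psi_4$ and
$\alpha=-L/\Psi_1$, so \eqref{eq:Sq} becomes \eqref{eq:Sqw} with
\begin{align*}
x_I&=-[1]\{3\}-([1]+v^3)L,& x_E&=-L\bigl(\{3\}-v^3[1]L\bigr),\\
x_H&=-[1]\{3\}-([1]-v^{-3})L,& x_{\id}&=-L\bigl(\{3\}+v^{-3}[1]L\bigr).
\end{align*}
The polynomials $y_I,y_H,y_{\id},y_E$ are the $y_1,y_2,y_3,y_4$ of
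\cite[Appendix A]{MST}, in that order. After expanding $L$, the same is
true of the $x$'s.

\begin{warning}\label{warn}
In the arXiv text of \cite{MST}, the square relations attach $y_3,x_3$ to
$E$ and $y_4,x_4$ to $\id$. These should be interchanged, as they are
above. Under the hypotheses of Theorem~\ref{thm:square} the two readings
cannot both hold: they differ by $[2]\Psi_6\alpha^2(E-\id)$, and
$I(E-\id)=-I\ne0$. This is only a misprint, since the intermediate
formula in the proof of \cite[Proposition 3.7]{MST} agrees with ours.
\end{warning}

\end{document}
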